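\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,booktabs,algorithm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pf}{\noindent\textit{Proof:} }
\newcommand{\qed}{\hfill$\blacksquare$\medskip}

\title{``Shift-Dot'': Computing Many Coded Dot Products\\ for the Price of One}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A distributed linear transform can ignore slow processors only if its input is replicated. To obtain $M$ linear combinations of $N$ coordinates from any $K$ out of $P$ processors, the Short-Dot codes of Dutta, Cadambe and Grover give each processor a fraction $(P-K+M)/P$ of the coordinates. Stragglers alone force only $(P-K+1)/P$. The extra cost is known to be necessary when $N$ is exponentially large, and it reappears in later work on linearly separable computation, where each coordinate is a vector. We show that, for vector-valued coordinates and polynomially related $M$, $N$ and $K$, it can be removed for every matrix. Our strategy, ``Shift-Dot'', gives each processor a fraction $(P-K)/P+\eps$ of the coordinates, while the fusion node downloads only $1+\eps$ times the size of the answer, with $\eps=K^{-\Omega(1)}$. With a constant fraction of stragglers, both costs are within a factor $1+o(1)$ of lower bounds that hold for all strategies, linear or not. The trade-off between computation and communication therefore disappears to first order. Shift-Dot uses vectors of polynomial length, and we prove that linear strategies need such lengths to obtain this gain. In the exponential tail model, with $M$ linear in $P$, it is faster than Short-Dot by a power of $P$.
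\end{abstract}

\section{Introduction}

This work determines, to first order, how much of the input a processor must hold in a straggler-tolerant linear transform with many outputs. The question was raised by Dutta, Cadambe and Grover~\cite{shortdot}, following the use of erasure codes for this task by Lee et al.~\cite{lee}. Short-Dot computes $Ax$, for a given $M\times N$ matrix $A$, from any $K$ of $P$ processors, each of which reads $N(P-K+M)/P$ coordinates of $x$. Two lower bounds accompany it in~\cite{shortdot}. The first, $N(P-K+1)/P$, holds for every $N$. The second nearly matches Short-Dot, but needs $N\gg M^2\binom{P}{K-M+1}$. Between the two lies the question of whether one must pay for the number of outputs.

We study this question in the standard model of distributed linearly separable computation~\cite{dlsc,tradeoff}. A matrix $A\in\F^{M\times N}$ is known in advance. The input is a matrix $X\in\F^{N\times\ell}$, whose $j$-th row $x_j$ we call the $j$-th \emph{coordinate}. We call $\ell$ the \emph{batch size}. In a \emph{strategy}, each of $P$ processors reads a fixed set of at most $s$ coordinates and returns $m$ field symbols. The fusion node must be able to compute $AX$ from the outputs of any $K$ processors. The two costs are the \emph{length} $s$ and the \emph{download} $Km/\ell$. A strategy is \emph{linear} if the processors apply $\F$-linear maps. The setting of~\cite{shortdot} is $\ell=m=1$.

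\medskip
\noindent\textbf{Why are coordinates vectors, and why do we count whole coordinates?}\\
In the applications of this model, such as gradient coding~\cite{gradient}, the vector $x_j$ is computed from the $j$-th dataset. The expensive step is to store and process that dataset, and a processor saves nothing by using only a part of $x_j$. The length $s$ is the number of datasets per processor. It is the ``computation cost'' of~\cite{dlsc,tradeoff}.

\medskip
Our main contributions are the following.
\begin{enumerate}
\item We construct, for every matrix $A$, a linear strategy with
\[
s\le N\Big(\frac{P-K}{P}+\eps\Big)\qquad\text{and}\qquad \text{download}\le(1+\eps)M
\]
(Theorem~\ref{thm:main}). Here $\eps=K^{-\Omega(1)}$ when $M,N,K$ are polynomially related, and $\eps\to0$ in a wider, quasi-polynomial range. If $A$ has full rank and no zero column, every strategy has $s\ge N(P-K+1)/P$ and download at least $M$ (Theorem~\ref{thm:any}). So, with a constant fraction of stragglers, both costs are asymptotically optimal at once. It is the \emph{first} lower bound of~\cite{shortdot} that is tight in this range.
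\item We show what the gain requires. For almost every real matrix, a linear strategy with $m=\ell$ has $s\ge N(P-K+M)/P-P\ell^2$ (Theorem~\ref{thm:short}). Thus Short-Dot is near-optimal for short batches. For exponentially large $N$ it is near-optimal for all batch sizes (Theorem~\ref{thm:any}).
\item Under the delay model of~\cite{lee,shortdot}, with $M$ linear in $P$, the expected computation time falls from $\Theta(N)$ to $NP^{-\Omega(1)}$ (Theorem~\ref{thm:time}).
\end{enumerate}

Our main tool comes from coded caching~\cite{man}, which is known to accommodate linear combinations as demands~\cite{retrieval}. The ``templates'' below are the placement delivery arrays of Yan et al.~\cite{pda}, and Lemma~\ref{lem:shift} is their delivery scheme transposed. Our template is a Gaussian-weighted variant of the geometric construction of Alon, Moitra and Sudakov~\cite{ams}, which was brought to caching in~\cite{std}. Taking products of templates is in the spirit of multi-access caching~\cite{mkr}. What we add is a two-round composition that handles polynomially many coordinates with vanishing overhead, and its combination with straggler codes. The decomposition it produces, low rank plus few nonzero blocks, is the one that appears in the definition of block rigidity~\cite{mr}.

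Throughout, $[n]=\{1,\dots,n\}$, $A_j$ is the $j$-th column of $A$, and $U^\Pi$ is the space of functions from a finite set $\Pi$ to a vector space $U$. For a linear map $T:U\to V$, we write $T^\Pi:U^\Pi\to V^\Pi$ for $T$ applied at every position, and $T^n$ for $T^{[n]}$.

\subsection{Comparison with existing strategies}

An MDS code~\cite{lee} attains download $M$, but every processor reads all $N$ coordinates. Gradient coding~\cite{gradient}, applied to each row of $A$, attains the smallest possible length, but has download $KM$. Ye and Abbe~\cite{yeabbe} interpolate between these. For $1\le w\le K$, their code applied to each row gives length $N(P-K+w)/P$ and download $KM/w$, and they prove this optimal among linear strategies when $M=1$. Short-Dot is the point $w=M$ of the same curve, attained with $\ell=1$.

For $M>1$, Wan, Sun, Ji and Caire~\cite{tradeoff} ask for the optimal curve. They prove that, under the cyclic assignment of coordinates, a random matrix with $N\ge MP$ needs download $KM/w$. The cyclic case is studied further in~\cite{huang}. Mathew and Krishnan~\cite{mk} attain the curve for prescribed matrices and give a matching converse for exponentially large $N$. Namboodiri et al.~\cite{npme} optimize over all assignments, but assume linear encoding without subpacketization.

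On this curve, a download of $(1+o(1))M$ forces $w=(1-o(1))K$, so that each processor reads almost everything. Shift-Dot attains the same download with $w=o(P)$. It avoids the known converses by using a non-cyclic assignment and by mixing different positions of the batch.

\section{Our coded parallelization strategy: Shift-Dot}

The idea is to add up differently shifted copies of all the coordinates into one short array, and to apply $A$ to that array. This gives the right answer up to crosstalk between coordinates. We arrange for the crosstalk of each coordinate to fall on a few processors, which read that coordinate and cancel it.

\begin{theorem}\label{thm:main}
Let $2\le M\le N\le M^a$ and $K\le P\le N$, and let $\F$ be a field with at least $P$ elements. Put
\[
D=25000\,a,\qquad \kappa=\frac1{D\ln(8D)},\qquad \eta=5K^{-\kappa}\ln N,\qquad \eps=5\eta^{1/3}.
\]
For every $A\in\F^{M\times N}$ there is a linear strategy with batch size $\ell\le KN^{9\ln(8D)}$ such that
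\[
s\le N\Big(\frac{P-K}{P}+\eps\Big)\qquad\text{and}\qquad \frac{Km}{\ell}\le(1+\eps)M .
\]
The sets of coordinates read by the processors do not depend on $A$.
\end{theorem}

We prove the theorem through three lemmas. A \emph{template} for a finite index set consists of a finite set $\Pi$ of positions, a finite set $\Lambda$ of labels and, for each index $b$, a set $C_b\subseteq\Pi$ and an injective map $\lambda_b:\Pi\setminus C_b\to\Lambda$, such that
\begin{equation}\label{eq:template}
b\ne b'\ \text{ and }\ \lambda_{b'}(p)=\lambda_b(p')\quad\Longrightarrow\quad p\in C_b .
\end{equation}
As a small example, take the indices and the positions to be the same set, and let $C_b=\{b\}$ and $\lambda_b(p)=\{b,p\}$. The first lemma says that a template confines the crosstalk of index $b$ to $C_b$.

\begin{lemma}\label{lem:shift}
Given a template and linear maps $T_b:U\to V$, there are linear maps $\Sigma_b:U^\Pi\to U^\Lambda$ and a single linear map $\Phi:U^\Lambda\to V^\Pi$ such that, for every $b$, all values of $T_b^\Pi-\Phi\Sigma_b$ vanish outside $C_b$.
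\end{lemma}

\pf Let $\Sigma_b\xi$ have the entry $\xi(p)$ at the label $\lambda_b(p)$ for each $p\notin C_b$, and zero at all other labels. Define
\[
(\Phi S)(p)=\sum_{b':\,p\notin C_{b'}}T_{b'}\,S(\lambda_{b'}(p)).
\]
Fix $p\notin C_b$ and take $S=\Sigma_b\xi$. The term $b'=b$ equals $T_b\xi(p)$. For $b'\neq b$, the label $\lambda_{b'}(p)$ is not in the image of $\lambda_b$, by \eqref{eq:template}, so that term is zero. \qed

We need templates with many indices, small sets $C_b$, and not many more labels than positions. The next lemma obtains them by shifting lattice points that lie under a Gaussian.

\begin{lemma}\label{lem:gauss}
Let $d\ge1$ be an integer, let $0<\beta\le d/32$, and let $B=\lceil e^{d/8}\rceil$. There is a template for $[B]$ with
\[
|C_b|\le4e^{-\beta}|\Pi|,\qquad |\Lambda|\le2e^{24\beta}|\Pi|,\qquad 1\le|\Pi|\le4(8d/\beta)^{d/2}.
\]
\end{lemma}

\pf Choose $v_1,\dots,v_B\in\{\pm1\}^d$ with $\langle v_b,v_{b'}\rangle\le d/2$ for $b\ne b'$. This can be done greedily, because by Hoeffding's inequality each chosen vector excludes at most a fraction $e^{-d/8}$ of the cube.

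Define $Q\ge1$ by $Q^2=d/(32\beta)$. Let $\rho(z)=\exp(-\|z\|^2/2Q^2)$ and $\Theta=\sum_{z\in\Z^d}\rho(z)$. Poisson summation gives
\[
\sum_{k\in\Z}e^{-(k-y)^2/2Q^2}=\sqrt{2\pi}\,Q\sum_{n\in\Z}e^{-2\pi^2Q^2n^2}\cos(2\pi ny).
\]
So this sum is largest at $y=0$, where it is at least $\sqrt{2\pi}\,Q$. By comparison with an integral it is at most $1+\sqrt{2\pi}\,Q$ there. Using the last bound also with $\sqrt2\,Q$ in place of $Q$, we get
\begin{equation}\label{eq:theta}
\Theta\le(4Q)^d,\qquad \sum_{z\in\Z^d}\sqrt{\rho(z)}\le2^d\Theta,\qquad \sum_{z\in\Z^d}\rho(z-y)\le\Theta\quad(y\in\mathbb R^d).
\end{equation}

\noindent\textbf{Positions.} Let $H=4^{d+1}$ and $\Pi=\{(z,h)\in\Z^d\times\Z:1\le h\le H\rho(z)\}$. Then
\[
|\Pi|\le H\Theta\le4(16Q)^d=4(8d/\beta)^{d/2}.
\]
Since $\lfloor u\rfloor\ge u-\sqrt u$ for $u\ge0$, we also have $|\Pi|\ge H\Theta-\sqrt H\,2^d\Theta=H\Theta/2$.

\smallskip
\noindent\textbf{The sets $C_b$.} Let $C_b=\{(z,h)\in\Pi:|\langle v_b,z\rangle|\ge d/4\}$. Completing the square and using \eqref{eq:theta},
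\[
\sum_{z\in\Z^d}\rho(z)\,e^{\pm t\langle v_b,z\rangle}\le e^{t^2Q^2d/2}\,\Theta .
\]
Markov's inequality with $t=1/(4Q^2)$ gives $|C_b|\le2e^{-d/32Q^2}H\Theta\le4e^{-\beta}|\Pi|$.

\smallskip
\noindent\textbf{Labels.} Let $\lambda_b(z,h)=(z+v_b,h)$, which is injective. For $(z,h)\in\Pi\setminus C_b$ we have $\|z+v_b\|^2\le\|z\|^2+3d/2$, and hence $\rho(z)\le e^{24\beta}\rho(z+v_b)$. All labels therefore lie in
\[
\Lambda=\{(z,h)\in\Z^d\times\Z:1\le h\le e^{24\beta}H\rho(z)\},
\]
and $|\Lambda|\le e^{24\beta}H\Theta\le2e^{24\beta}|\Pi|$.

It remains to check \eqref{eq:template}. Suppose that $z+v_{b'}=z'+v_b$, with $b\ne b'$ and $(z',h)\notin C_b$. Then
\[
\langle v_b,z\rangle=\langle v_b,z'\rangle+d-\langle v_b,v_{b'}\rangle>-d/4+d/2=d/4,
\]
so $(z,h)\in C_b$. \qed

We would like the positions of a template to be the processors. However, a template with at most $K$ positions and few labels cannot serve $N$ indices when $N$ is large. We therefore proceed in two rounds. The first uses a product of templates, and leaves crosstalk that lies in a short list of small subspaces. The second has one index for each of these subspaces, and so can use the processors as positions.

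\begin{lemma}\label{lem:two}
Take the parameters of Theorem~\ref{thm:main}, and suppose that $\eta<1$. There are an integer $\ell_0\le N^{9\ln(8D)}$ and sets $J_1,\dots,J_N\subseteq[K]$, each of size at most $\eta K$, with the following property. Let $T_1,\dots,T_N:\F^K\to(\F^M)^K$ be any linear maps, and regard the values of $T_j^{\ell_0}$ as $K$ blocks of $M\ell_0$ symbols. Then there are a vector space $\mathcal S$ with $\dim\mathcal S\le\eta MK\ell_0$, linear maps $\Sigma_j$ into $\mathcal S$, and a linear map $\Phi$ on $\mathcal S$, such that
\[
T_j^{\ell_0}=\Phi\Sigma_j+L_j\qquad(j\in[N]),
\]
where all values of $L_j$ vanish in the blocks outside $J_j$.
\end{lemma}

\pf Put
\[
d=\Big\lfloor\frac{\ln K}{\ln(8D)}\Big\rfloor,\qquad \beta=\frac dD,\qquad B=\lceil e^{d/8}\rceil,\qquad r=\Big\lceil\frac{8\ln N}{d}\Big\rceil .
\]
From $\eta<1$ we get $\kappa\ln K>\ln(5\ln2)>1.2$. As $\beta\ge\kappa\ln K-1/D$, it follows that $\beta\ge1$ and $d\ge D$. Since $d\le\ln K\le\ln N$, we have $rd\le9\ln N$. Consequently
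\begin{equation}\label{eq:eta}
17re^{-\beta}\le\frac{153\ln N}{D}\,e^{1/D}K^{-\kappa}\le\eta .
\end{equation}
Lemma~\ref{lem:gauss}, applied with $25\beta$ and with $\beta$, gives two templates for $[B]$:
\begin{align*}
(\Pi_1,\Lambda_1,C_b):&\qquad |C_b|\le4e^{-25\beta}|\Pi_1|,\qquad |\Lambda_1|\le2e^{600\beta}|\Pi_1|,\\
(\Pi_2,\Lambda_2,C'_b):&\qquad |C'_b|\le4e^{-\beta}|\Pi_2|,\qquad\ \ \,|\Lambda_2|\le2e^{24\beta}|\Pi_2| .
\end{align*}
Each has at most $4(8D)^{d/2}\le(8D)^d\le K$ positions. Set $\ell_0=|\Pi_1|^r\le(8D)^{rd}\le N^{9\ln(8D)}$, and identify $[\ell_0]$ with $\Pi_1^r$.

\smallskip
\noindent\textbf{First round.} Since $B^r\ge N$, we can give the indices $j\in[N]$ distinct names $(j_1,\dots,j_r)\in[B]^r$. For $k\in[r]$ and $b\in[B]$, let $E_{k,b}=\{p\in\Pi_1^r:p_k\in C_b\}$. Consider the positions $\Pi_1^r$, the labels $\Lambda_1^r$, the sets $\bigcup_kE_{k,j_k}$, and the label maps $(\lambda_{j_1},\dots,\lambda_{j_r})$. These form a template for $[N]$, because \eqref{eq:template} can be applied in any place $k$ where two names differ. Lemma~\ref{lem:shift} gives
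\begin{equation}\label{eq:round1}
T_j^{\ell_0}=\Phi_0\Sigma_{0,j}+\sum_{k=1}^rL_{j,k},
\end{equation}
where the values of $L_{j,k}$ vanish at the positions outside $E_{k,j_k}$. Here we have split the remainder by assigning each position to the least $k$ for which it lies in $E_{k,j_k}$.

The maps $\Sigma_{0,j}$ take values in a space $\mathcal S_0$ of dimension $K|\Lambda_1|^r$. We have
\[
(2e^{600\beta})^r\le e^{601rd/D}\le N^{5409/D}\le M^{1/2},\qquad e^{\beta}\le N^{1/D}\le M^{1/2}.
\]
Therefore $\dim\mathcal S_0\le e^{-\beta}MK\ell_0$.

\smallskip
\noindent\textbf{Second round.} Let $V=(\F^M)^{\Pi_1^r}$ be the space of one block. The elements of $V$ that vanish outside $E_{k,b}$ form a subspace of dimension at most $u=\lfloor4e^{-25\beta}M\ell_0\rfloor$. Choose a linear map $\iota_{k,b}:\F^u\to V$ whose image is this subspace. Every block of a value of $L_{j,k}$ lies in the image of $\iota_{k,j_k}$. Hence
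\begin{equation}\label{eq:factor}
L_{j,k}=\iota_{k,j_k}^{K}R_{j,k}
\end{equation}
for some linear map $R_{j,k}$ with values in $(\F^u)^K$.

Arrange the $K$ blocks into $n=\lceil K/|\Pi_2|\rceil$ copies of $\Pi_2$, filling the last copy with dummy blocks, which are zero on input and discarded on output. Note that $n|\Pi_2|\le2K$. Fix $k$, and apply Lemma~\ref{lem:shift} in each copy, with the second template and the maps $\iota_{k,1},\dots,\iota_{k,B}$. This gives
\begin{equation}\label{eq:round2}
\iota_{k,b}^K=\Phi_k\Sigma'_{k,b}+L'_{k,b}\qquad(b\in[B]).
\end{equation}
The values of $L'_{k,b}$ vanish outside the set $J'_b$ of blocks whose position lies in $C'_b$, and $|J'_b|\le8e^{-\beta}K$. The maps $\Sigma'_{k,b}$ take values in a space $\mathcal S_k$ with
\[
\dim\mathcal S_k=n|\Lambda_2|u\le2K\cdot2e^{24\beta}\cdot4e^{-25\beta}M\ell_0=16e^{-\beta}MK\ell_0 .
\]

\noindent\textbf{Combining the rounds.} Let $\mathcal S=\mathcal S_0\oplus\dots\oplus\mathcal S_r$ and $\Phi(S_0,\dots,S_r)=\sum_{k=0}^r\Phi_kS_k$. Define
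\[
\Sigma_j=\big(\Sigma_{0,j},\ \Sigma'_{1,j_1}R_{j,1},\ \dots,\ \Sigma'_{r,j_r}R_{j,r}\big),\qquad
L_j=\sum_{k=1}^rL'_{k,j_k}R_{j,k},\qquad J_j=\bigcup_{k=1}^rJ'_{j_k}.
\]
Equations \eqref{eq:round1}--\eqref{eq:round2} give $T_j^{\ell_0}=\Phi\Sigma_j+L_j$. By \eqref{eq:eta}, we have $|J_j|\le8re^{-\beta}K\le\eta K$ and $\dim\mathcal S\le17re^{-\beta}MK\ell_0\le\eta MK\ell_0$. The sets $J_j$ depend only on the templates and the names. \qed

\noindent\textit{Proof of Theorem~\ref{thm:main}:} Let $G$ be a $P\times K$ Vandermonde matrix with distinct nodes, so that any $K$ of its rows $G_1,\dots,G_P$ are independent. If $\eps\ge1$, take $\ell=K$ and let processor $i$ read everything and return $AXG_i^T$. So assume that $\eps<1$, and put $\theta=\eta^{1/3}$. Since $\eta\ge K^{-\kappa}\ge M^{-a\kappa}$, we have
\begin{equation}\label{eq:round}
\theta\ge\theta^2\ge\eta\ge\max(1/K,\,1/M).
\end{equation}

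Take $\ell_0$ and the sets $J_j$ from Lemma~\ref{lem:two}. Let $\ell=K\ell_0$, and regard $x_j$ as $\ell_0$ vectors in $\F^K$. With $T_j(\xi_1,\dots,\xi_K)=(\xi_1A_j,\dots,\xi_KA_j)$ we have
\[
AX=\sum_{j}T_j^{\ell_0}x_j ,
\]
viewed as $K$ blocks of $M\ell/K$ symbols. A matrix with $K$ columns acts on such an array by forming linear combinations of its blocks.

\smallskip
\noindent\textbf{Assignment.} Split $[N]$ into $\lceil1/\theta\rceil$ classes of size at most $\lceil\theta N\rceil$, and let $w=\lceil\theta K\rceil$. Each class has $P$ roles: $P-K$ parity roles, and $K$ systematic roles numbered $1,\dots,K$. The parity roles and the first $w$ systematic roles are called \emph{full}, and read every coordinate of the class. A systematic role $k>w$ reads a coordinate $j$ of the class exactly when $k\in J_j$. By \eqref{eq:round}, each coordinate is read by at most $P-K+w+\eta K\le P-K+3\theta K$ roles.

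We deal out the roles one class at a time, one role to each processor, giving heavier roles to the processors that so far have lighter loads. If two vectors are oppositely ordered, and in each of them any two entries differ by at most $\Delta$, then the same bound holds for their sum. So the final loads differ by at most $\lceil\theta N\rceil\le2\theta N$. Adding this to the average load gives
\[
s\le\frac{N(P-K+3\theta K)}{P}+2\theta N\le N\Big(\frac{P-K}{P}+5\theta\Big).
\]

\noindent\textbf{Outputs.} For a class $g$, let $G^{(g)}$ be the invertible $K\times K$ matrix whose $k$-th row is $G_i$, where $i$ is the processor holding systematic role $k$ in that class. Lemma~\ref{lem:two}, applied to the maps $G^{(g)}T_j$, gives
\[
G^{(g)}T_j^{\ell_0}=\Phi^{(g)}\Sigma_j^{(g)}+L_j^{(g)} .
\]
Define
\[
S^{(g)}=\sum_{j\in g}\Sigma_j^{(g)}x_j,\qquad Y=\sum_g\sum_{j\in g}(G^{(g)})^{-1}L_j^{(g)}x_j ,
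\]
so that
\begin{equation}\label{eq:decode}
AX=Y+\sum_g(G^{(g)})^{-1}\Phi^{(g)}S^{(g)} .
\end{equation}

Processor $i$ returns $G_iY$. To see that it can do so, consider the term of a coordinate $j$ in class $g$. If $i$ has a parity role in that class, it reads $x_j$. If it has systematic role $k$, then $G_i(G^{(g)})^{-1}$ is the $k$-th unit vector. The term is then the $k$-th block of $L_j^{(g)}x_j$, which is zero unless $k\in J_j$, and in that case $i$ reads $x_j$.

In addition, each of the $P-K+w$ processors with a full role in class $g$ computes $S^{(g)}$. It cuts $S^{(g)}$ into $w$ equal parts, padding with zeros, and returns its own symbol of a $[P-K+w,w]$ Reed--Solomon encoding of these parts.

\smallskip
\noindent\textbf{Recovery and download.} Any $K$ processors determine $Y$. They also include at least $w$ full roles of every class, and so determine every $S^{(g)}$. Equation \eqref{eq:decode} then gives $AX$. Each $S^{(g)}$ has at most $\theta^3M\ell$ symbols, and $\theta^2M\ell/K\ge1$ by \eqref{eq:round}. Hence
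\[
m\le\frac{M\ell}{K}+\Big\lceil\frac1\theta\Big\rceil\Big\lceil\frac{\theta^2M\ell}{K}\Big\rceil\le(1+4\theta)\frac{M\ell}{K}.
\]
Since $\eps=5\theta$, the theorem follows. \qed

\noindent\textbf{Remark 1: The range of parameters.} If $M$, $N$ and $K$ are polynomially related, then $a$ is bounded, $\eps=K^{-\Omega(1)}$, and $\ell=N^{O(1)}$. More generally, $\eps\to0$ as $K\to\infty$ whenever $a=O(\ln K/(\ln\ln K)^3)$ and $\ln N\le(\ln K)^2$. This covers $M=\Theta(K)$ with $N$ as large as $\exp((\ln K)^2/(\ln\ln K)^3)$. It also covers $N=K^{O(1)}$ with $M$ as small as $\exp((\ln\ln K)^3)$.

\begin{algorithm}[ht]
\caption{Shift-Dot}
\textbf{[A] Pre-processing.} Build the two templates and the sets $J_j$. Form the classes and deal out their roles. Given $A$, compute $\Phi^{(g)}$, $\Sigma_j^{(g)}$ and $L_j^{(g)}$ for each class $g$.

\smallskip
\textbf{[B1] Processor $i$.} Read the assigned coordinates. Return $G_iY$, together with one coded part of $S^{(g)}$ for each class $g$ in which $i$ has a full role.

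\smallskip
\textbf{[B2] Fusion node.} From the first $K$ outputs, decode $Y$ and every $S^{(g)}$. Output \eqref{eq:decode}.
\end{algorithm}

\begin{table}[ht]
\centering
\caption{Length and download of different strategies, when any $K$ of $P$ processors must suffice}
\begin{tabular}{lll}
\toprule
Strategy & Length $s/N$ & Download\\
\midrule
MDS coding~\cite{lee} & $1$ & $M$\\
Short-Dot~\cite{shortdot} ($M\le K$) & $(P-K+M)/P$ & $K$\\
Ye--Abbe~\cite{yeabbe} on each row ($1\le w\le K$) & $(P-K+w)/P$ & $KM/w$\\
Shift-Dot & $(P-K)/P+\eps$ & $(1+\eps)M$\\
\midrule
Lower bound for all strategies & $(P-K+1)/P$ & $M$\\
\bottomrule
\end{tabular}
\end{table}

\noindent\textbf{Remark 2: One output per processor.} Short-Dot has each processor return the equivalent of one coordinate, that is, $m=\ell$. Shift-Dot meets this constraint as soon as $K\ge(1+\eps)M$. For example, let $K=3P/4$, $M=P/2$ and $N=P^{10}$. Short-Dot gives each processor $3/4$ of the coordinates. Shift-Dot gives it $1/4+o(1)$, which is what a single dot product already requires.

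\section{Limits on the trade-off between length and download}

We first record limits that apply to all strategies. The arguments are those of~\cite{shortdot}, adapted to vector coordinates and arbitrary processor functions.

\begin{theorem}\label{thm:any}
Let $A\in\F^{M\times N}$ have rank $M$ and no zero column. Consider any strategy over a finite field, or any linear strategy over an arbitrary field. Then
\[
s\ge\frac{N(P-K+1)}{P}\qquad\text{and}\qquad\frac{Km}{\ell}\ge M .
\]
If every $M$ columns of $A$ are linearly independent, then also
\[
s\ge\frac{N-M2^P}{P}\Big(P-K+\frac{M\ell}{m}\Big).
\]
\end{theorem}

\pf The product $AX$ depends on every coordinate. If some coordinate had at most $P-K$ readers, then $K$ other processors could not determine $AX$. So each coordinate has at least $P-K+1$ readers, and averaging gives the first bound. The second holds because $Km$ symbols must determine an arbitrary element of $\F^{M\times\ell}$.

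For the third, let $t=P-K+\lceil M\ell/m\rceil-1$, so that $P-K\le t<P$. Suppose that a set $R$ of $t$ processors contains all the readers of some $M$ coordinates. Set the other coordinates to zero, so that $AX$ still takes every value. Choose $K$ processors that include all those outside $R$. Only $t-(P-K)$ of them have non-constant outputs, and together these return fewer than $M\ell$ symbols. This is a contradiction. So fewer than $M\binom Pt\le M2^P$ coordinates have at most $t$ readers, and averaging gives the bound. \qed

Theorems~\ref{thm:main} and~\ref{thm:any} together determine both optimal costs up to a factor $1+o(1)$ whenever $\eps=o((P-K)/P)$. In particular they do so for a constant fraction of stragglers, throughout the range of Remark~1. The last bound of Theorem~\ref{thm:any} shows that Theorem~\ref{thm:main} cannot hold without an upper limit on $N$.

\subsection{Tighter limits for short batches}

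We now show that the long batch in Theorem~\ref{thm:main} is also needed. The proof counts parameters, in the manner of Valiant's argument that generic matrices are rigid~\cite{valiant}.

\begin{theorem}\label{thm:short}
Let $M\le N$, and let the entries of $A\in\mathbb R^{M\times N}$ be algebraically independent over $\mathbb Q$, as they are for almost every $A$. Every linear strategy for $A$ satisfies
\[
\bar s\ge\frac NP\Big(P-K+\frac{M\ell}{m}\Big)-Pm\ell,
\]
where $\bar s\le s$ is the average number of coordinates read by a processor.
\end{theorem}

\pf Let $\mathcal G\subseteq\mathbb R^{Pm}\times\mathbb R^{M\times\ell}$ be the subspace of all pairs $(y,AX)$, where $y$ lists the outputs of the processors on input $X$. By Theorem~\ref{thm:any}, the ambient dimension is at most $2Pm$. The reduced echelon basis of $\mathcal G$ therefore has at most $P^2m^2$ entries that are not fixed to $0$ or $1$. Let $\mathbb K$ be the field they generate over $\mathbb Q$.

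Let $R_j$ be the set of readers of coordinate $j$, and put $e_j=|R_j|-(P-K)\ge1$. Define
\begin{align*}
V_j&=\{Z:(y,Z)\in\mathcal G\text{ for some $y$ that vanishes outside }R_j\},\\
W_j&=\{v\in\mathbb R^M:v\xi\in V_j\text{ for all row vectors }\xi\in\mathbb R^\ell\}.
\end{align*}
Fix $e_j$ processors in $R_j$. If $y$ vanishes on these and outside $R_j$, then it vanishes on $K$ processors, and so $Z=0$. Thus $\dim V_j\le e_jm$. Since $\ell\dim W_j\le\dim V_j$, we get $\dim W_j\le e_jm/\ell$.

Inputs supported on coordinate $j$ show that $A_j\in W_j$. The space $W_j$ is obtained from $\mathcal G$ by intersections, projections and preimages defined over $\mathbb Q$, so it has a basis with entries in $\mathbb K$. Write each $A_j$ in such a basis. All the entries of $A$ then lie in a field generated over $\mathbb Q$ by at most $P^2m^2+\sum_je_jm/\ell$ real numbers. Algebraic independence forces
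\[
NM\le P^2m^2+\frac m\ell\sum_je_j .
\]
Substituting $\sum_je_j=P\bar s-N(P-K)$ completes the proof. \qed

For $m=\ell$ the bound reads $\bar s\ge N(P-K+M)/P-P\ell^2$. To remove a constant fraction of the term $NM/P$, a linear strategy thus needs $\ell=\Omega(\sqrt{NM}/P)$. When $M$ and $K$ are linear in $P$ and $P^2\le N\le P^{O(1)}$, a batch size polynomial in $N$ is therefore both necessary and sufficient for the gain.

\section{Analysis of expected computation time for exponential tail models}

We use the delay model of~\cite{lee,shortdot}, taking the size of a task to be the number of coordinates it involves. A processor that reads $s_i$ coordinates finishes at time $s_i(1+\tau_i/\mu)$, where the $\tau_i$ are independent exponential variables of mean one and $\mu>0$ is fixed. The computation time $T$ is the $K$-th finishing time. As in~\cite{shortdot}, each strategy may choose $K$, and each processor returns at most the equivalent of one coordinate, so $m\le\ell$.

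\begin{theorem}\label{thm:time}
Fix $\alpha\in(0,1)$ and $a\ge2$. Let $M=\lfloor\alpha P\rfloor$ and $P^2\le N\le P^a$, and let $P\to\infty$. For every real matrix $A$, Shift-Dot attains $\mathbb E[T]=O(NP^{-c})$, where $c>0$ depends only on $a$. For almost every $A$, every linear strategy with $\ell=1$, including Short-Dot, has $T\ge(\alpha-o(1))N$.
\end{theorem}

\pf Take $K=P-\lceil\sqrt P\rceil$. For large $P$ we have $N\le M^{2a}$, so Theorem~\ref{thm:main} applies with $\eps=P^{-\Omega(1)}$, and it gives $m\le\ell$. The length is $s\le N(2P^{-1/2}+\eps)$. The largest of the $\tau_i$ has mean at most $1+\ln P$. Hence $\mathbb E[T]\le s(1+(1+\ln P)/\mu)$, which proves the first claim.

For $\ell=m=1$, Theorem~\ref{thm:short} shows that the loads sum to at least $N(P-K)+NM-P^2$. Each load is at most $N$, so any $K$ processors have total load at least $NM-P^2$. One of the first $K$ to finish thus has load at least $NM/P-P=(\alpha-o(1))N$, and $T$ is at least this load. \qed

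\section{Encoding and decoding complexity}

\subsection{Encoding complexity}
The templates and the assignment depend only on the parameters, and can be reused for different matrices. The greedy choice in Lemma~\ref{lem:gauss} searches $2^d\le K$ vectors. Once the templates are listed, every map in Lemma~\ref{lem:two} is given by an explicit matrix of size polynomial in $N$ and $\ell$. For fixed $a$, computing and applying these maps takes $N^{O(1)}$ field operations.

\subsection{Decoding complexity}
The fusion node performs erasure decoding in $1+\lceil1/\theta\rceil$ Reed--Solomon codes, and then evaluates \eqref{eq:decode}. For fixed $a$, this also takes $N^{O(1)}$ operations. Shift-Dot reduces the number of coordinates that a processor must hold. We do not claim that it reduces the arithmetic spent on combining them.

\section{Discussion}

\subsection{A single input vector}
Theorem~\ref{thm:main} also applies to one vector $x$ whose entries lie in an extension of $\F$ of degree $\ell$, since such a vector is a batch of $\ell$ vectors over $\F$. If $K\ge(1+\eps)M$, each processor returns one element of the extension field, just as in Short-Dot. Its output is linear over $\F$, but need not be linear over the extension.

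\subsection{Faulty outputs}
Every Reed--Solomon code used in Shift-Dot has minimum distance $P-K+1$. The same strategy therefore tolerates $e$ faulty processors together with $f$ stragglers, whenever $2e+f\le P-K$.

\subsection{What remains open}
The result is asymptotic. The exponent $\kappa$ is very small, and the construction gives no gain at present cluster sizes. We also leave two gaps. For $M=\Theta(P)$, the optimal length is not determined when $N$ lies between roughly $\exp(\ln^2P)$ and $\exp(\Theta(P))$. Moreover, for polynomially related parameters our strategy replicates each coordinate $P-K+K^{1-\Omega(1)}$ times, and we do not know how much smaller the second term can be made. This matters when there are very few stragglers.

\end{document}
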